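\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\au}{\mathfrak{a}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
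\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Greenberg's generalized conjecture for CM fields]{Greenberg's generalized conjecture for CM fields with arbitrary splitting, and its weak form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a CM field and $p$ an odd prime which is at most tamely ramified in $K$ and does not divide the class number.
We prove Greenberg's generalized conjecture for $(K,p)$ when the cyclotomic Iwasawa module of the real subfield vanishes, however $p$ splits in $K$.
For ordinary primes and degree at least $8$, one unit which is not a local $p$-th power is enough.
We also prove the weak form of the conjecture for every CM field of degree at least $8$ and every totally split odd prime, with no further hypothesis.
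\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unramified Iwasawa modules are expected to be small.
For a totally real field, Greenberg \cite{Gre76} conjectured that the module attached to the cyclotomic $\Z_p$-extension is finite.
For an arbitrary number field, his generalized conjecture \cite[Conjecture 3.5]{Gre01}, abbreviated GGC, says that the module attached to the compositum of all $\Z_p$-extensions is pseudo-null.

Minardi \cite{Min86} proved GGC for imaginary quadratic fields of class number prime to $p$.
His theorem was extended to imaginary abelian quartic fields by Itoh \cite{Ito11}, and to CM fields of any degree by Fujii \cite{Fuj17}.
Both extensions assume that the cyclotomic Iwasawa module of the real subfield vanishes and that $p$ splits completely.
Further results for quartic fields are due to Bandini \cite{Ban07} and Takahashi \cite{Tak21}, and general sufficient conditions are given in \cite{AB20} and \cite{NQD25}.

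For a fixed field, complete splitting excludes most primes.
The main purpose of this paper is to remove this hypothesis.
The same method also yields a result with no condition on class numbers or units.

We use the following notation.
Let $p$ be an odd prime, $K$ a CM field of degree $2d$, and $K^+$ its maximal real subfield.
For a number field $F$, let $h_F$ be its class number and $F_{\cyc}$ its cyclotomic $\Z_p$-extension.
For an algebraic extension $L$ of $\Q$, let $X(L)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $L$.
Let $\Kt$ be the compositum of all $\Z_p$-extensions of $K$.
Then GGC for $(K,p)$ asserts that the annihilator of $X(\Kt)$ in $\Z_p[[\Gal(\Kt/K)]]$ has height at least $2$.
Leopoldt's conjecture is not assumed anywhere.

\subsection{Arbitrary splitting}

Consider the condition
\begin{itemize}
\item[(R)] every prime of $K^+$ above $p$ is totally ramified in $K^+_{\cyc}/K^+$.
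\end{itemize}
It holds whenever $p$ is at most tamely ramified in $K^+$, and in particular whenever $p>d$.

\begin{thm}\label{thm:A}
Assume \textup{(R)}.
If $p \nmid h_K$ and $X(K^+_{\cyc})=0$, then GGC holds for $(K,p)$.
\end{thm}

When $p$ splits completely in $K$, this is Fujii's theorem.
Here the primes of $K^+$ above $p$ may have any degrees, and each may be split, inert or ramified in $K$.

Recall that $K^+$ is called $p$-rational if $K^+_{\cyc}$ is its maximal abelian pro-$p$ extension unramified outside $p$.
In that case $X(K^+_{\cyc})=0$ by Nakayama's lemma.
Gras \cite{Gra16} conjectures that a given field is $p$-rational for all large $p$.

\begin{cor}
GGC holds for $(K,p)$ if $p>d$, $p\nmid h_K$ and $K^+$ is $p$-rational.
In particular, Gras's conjecture for $K^+$ implies GGC for $K$ at all but finitely many primes.
\end{cor}

If no $p$-adic prime splits in $K/K^+$, Greenberg's original conjecture for $K^+$ is sufficient.

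\begin{thm}\label{thm:B}
Assume \textup{(R)}, and assume that no prime of $K^+$ above $p$ splits in $K$.
If $p \nmid h_K/h_{K^+}$ and $X(K^+_{\cyc})$ is finite, then GGC holds for $(K,p)$.
\end{thm}

\subsection{Ordinary primes}

We call $p$ \emph{ordinary} for $K$ if every prime of $K^+$ above $p$ splits in $K$.
For such primes we need much less than the vanishing of $X(K^+_{\cyc})$.

\begin{thm}\label{thm:C}
Suppose that $[K:\Q]\geq 8$, that $p$ is ordinary for $K$, and that $p\nmid h_K$.
Suppose that there are a unit $\varepsilon$ of $K$ and a prime $v \mid p$ such that $\varepsilon$ is not the product of a root of unity and a $p$-th power in $K_v$.
Then GGC holds for $(K,p)$.
\end{thm}

\begin{rem}
Let $p \nmid h_K$ split completely, and form the $(d-1)\times d$ matrix over $\mathbb{F}_p$ of Fermat quotients of fundamental units of $K^+$ at the primes above $p$.
By Lemma \ref{lem:line}, the hypothesis of \cite{Fuj17} says that this matrix has rank $d-1$.
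Theorem \ref{thm:C} only asks that it be nonzero.
We cannot verify even this for all large $p$, so GGC for a fixed $K$ and all but finitely many $p$ is not proved here.
\end{rem}

The condition on units is automatic when $K$ contains enough roots of unity.

\begin{cor}\label{cor:cyc}
Suppose that $[K:\Q]\geq 8$, that $p$ is unramified in $K$, and that $K\supset \Q(\mu_m)$.
Here $m \geq 3$ is not a power of $2$, $\varphi(m)\geq p-2$, and $-1$ is not a power of $p$ modulo $m$.
If $p\nmid h_K$, then GGC holds for $(K,p)$.
\end{cor}

\subsection{Application to the weak conjecture}

The weak form of GGC asserts that $X(\Kt)$, if nonzero, has a nonzero pseudo-null submodule.
See \cite[Section 1]{Yan26} for its history and \cite{Mur20} for results on imaginary quadratic fields.

\begin{thm}\label{thm:D}
Suppose that $[K:\Q]\geq 8$, that $p$ is ordinary for $K$, and that $K^+$ has at least three primes above $p$.
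Then $X(\Kt)$ has a nonzero pseudo-null submodule.
In particular, the weak form of GGC holds for every CM field of degree at least $8$ and every odd prime which splits completely in it.
\end{thm}

\begin{rem}
For totally split $p$, Fujii \cite[Proposition 2.1]{Fuj11} showed that the weak form implies Ozaki's non-freeness conjecture: the maximal unramified pro-$p$ Galois group over $K_{\cyc}$ is not a non-abelian free pro-$p$ group.
Yanagisawa \cite{Yan26} obtains this conclusion for CM fields under a weak form of Greenberg's conjecture for $K^+$.
In degree at least $8$, Theorem \ref{thm:D} removes that assumption.
\end{rem}

We now sketch the proofs.
As in \cite{Min86}, \cite{Ito11} and \cite{Fuj17}, we start from a $\Z_p$-extension with a small Iwasawa module and climb to $\Kt$, adding one variable at a time.
A step can destroy pseudo-nullity only along the divisors on which a decomposition group of rank one becomes trivial.
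Each such divisor can be tested at a single character of finite order, where the question concerns the rank of a matrix of $p$-adic logarithms.

The difficulty is that the $t$ remaining primes which do not split in $K/K^+$ all give the same divisor.
A prescribed step then requires a matrix with $t+1$ columns to have full rank, which known transcendence theorems do not give.
We therefore do not prescribe the step.
We put candidates for all $t$ primes into one matrix with $2t$ columns.
The Waldschmidt--Roy theorem shows that its rank exceeds $t$, so one of the candidates works.

\subsection{Outline of this paper}

Section \ref{sec:def} introduces the fields and modules that we use.
Section \ref{sec:ascent} contains the criteria for a single step, and Section \ref{sec:log} the rank estimates.
Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:any}, Theorem \ref{thm:C} in Section \ref{sec:ord}, and Theorem \ref{thm:D} in Section \ref{sec:weak}.

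\section{Definitions and preliminaries}\label{sec:def}

\subsection{Multiple $\Z_p$-extensions}

Fix embeddings $\Qb\subset\Qpb$ and $\Qb\subset\mathbb{C}$, and let $\log$ be the $p$-adic logarithm with $\log p=0$.
Let $\iota\colon x\mapsto\ol{x}$ be the complex conjugation of $K$.
Let $S$ and $S^+$ be the sets of $p$-adic primes of $K$ and $K^+$, and put
\[
N=\{v\in S \mid \ol{v}=v\}.
\]
We identify a prime in $N$ with the prime of $K^+$ below it.
Let $U_v$ be the unit group of $K_v$, and let $\Omega_v$ be the set of embeddings $\sigma\colon K\to\Qb$ which induce $v$.
We write $\ol{\sigma}=\sigma\iota$.

We use class field theory in the following form.
Let $F$ be a number field and $R$ a set of $p$-adic primes of $F$.
Then continuous homomorphisms $G_F\to\Q_p$ correspond bijectively to continuous homomorphisms
\begin{equation}\label{eq:cft}
\prod_{v\in R}F_v^\times\times\prod_{v\mid p,\ v\notin R}\OO_{F_v}^\times\to\Q_p
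\quad\text{which vanish on the $R$-units of $F$.}
\end{equation}

Put $V=\Hom(G_K,\Q_p)$.
For $a\in V$, let $a_v\colon K_v^\times\to\Q_p$ be its component at a finite prime $v$.
We have $\sum_v a_v(x)=0$ for $x\in K^\times$.
Let $c\in V$ be the element cutting out $K_{\cyc}$, normalized by
\[
c_v=\log\circ\Nm_{K_v/\Q_p}=\sum_{\sigma\in\Omega_v}\log\circ\,\sigma \qquad (v\in S).
\]

For $w\in S^+$, let $V_w$ be the space of $a\in V$ which are unramified outside $w$ and on which $\iota$ acts by $-1$.
For $J\subset S^+$ put $V_J=\bigoplus_{w\in J}V_w$.
If $\varepsilon$ is a unit of $K$, then $\varepsilon/\ol{\varepsilon}$ is a root of unity.
So by \eqref{eq:cft} each embedding $\sigma$ gives an element $a_\sigma\in V\otimes\Qpb$ whose restriction to $\prod_{v\in S}U_v$ is $\log\circ\,\sigma-\log\circ\,\ol{\sigma}$.
The $a_\sigma$ with $\sigma$ above $w$ span $V_w\otimes\Qpb$.

\begin{lem}\label{lem:local}
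Let $w\in S^+$ and let $v\in S$ not lie above $w$.

(1) If $v\in N$, then $a_v=0$ for all $a\in V_w$.

(2) If $v\notin N$, then $a_v\neq0$ for some $a\in V_w$.

(3) If $u\in N$ and $\sigma\in\Omega_u$, then $(a_\sigma)_u=\log\circ\,\sigma-\log\circ\,\ol{\sigma}$ on all of $K_u^\times$.
\end{lem}

\begin{proof}
For $u\in N$ and $a$ in the minus part we have $2a_u(x)=a_u(x/\ol{x})$, and $x/\ol{x}\in U_u$.
This gives (1) and (3).
For (2), let $x$ generate a positive power of $v$, and take $\sigma$ above $w$.
The product formula gives $(a_\sigma)_v(x)=-\log\sigma(x/\ol{x})$.
This is nonzero, because $\sigma(x/\ol{x})$ is a $p$-adic unit and is not a root of unity.
\end{proof}

\begin{lem}\label{lem:line}
Let $F$ be a number field with $p\nmid h_F$, and let $L/F$ be the $\Z_p$-extension cut out by $a\colon G_F\to\Q_p$.
Then $X(L)=0$ if and only if the quotient of $\prod_{v\mid p}a_v(\OO_{F_v}^\times)$ by the closure of the image of $\OO_F^\times$ is procyclic.
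\end{lem}

\begin{proof}
By class field theory, the quotient is the Galois group of the maximal abelian pro-$p$ extension of $F$ which is unramified over $L$.
That group is isomorphic to $\Z_p\times X(L)_{\Gal(L/F)}$.
Now apply Nakayama's lemma.
\end{proof}

\subsection{Modules $Y_W$ and $Z_v$}

Let $W\subset V$ be a nonzero subspace.
Let $K_W$ be the field that it cuts out, and put $\Gamma_W=\Gal(K_W/K)\simeq\Z_p^{\dim W}$ and $\Lambda_W=\Z_p[[\Gamma_W]]$.

\begin{defn}
(1) Let $Y_W$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_W$ in which all primes above $N$ split completely.

(2) For $v\in S$, let $\Gamma_{W,v}\subset\Gamma_W$ be the decomposition group and $r_W(v)$ its rank.
Put $Z_v(W)=\Z_p[[\Gamma_W/\Gamma_{W,v}]]$.

(3) Put $P_v=K_v^\times$ for $v\in N$, and $P_v=U_v$ for $v\in S\setminus N$.
Let $W_v$ be the image of $W$ in $\Hom(P_v,\Q_p)$, and put
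\[
W^\sharp=\{a\in V \mid a_v|_{P_v}\in W_v \text{ for all } v\in S\}.
\]
\end{defn}

The $\Lambda_W$-module $Y_W$ is finitely generated \cite{Gre73}.
The module $Z_v(W)$ is torsion if $r_W(v)\geq1$, and pseudo-null if $r_W(v)\geq2$.
Note that $r_W(v)$ is the dimension of $\{a_v \mid a\in W\}$.

Let $M\supset K_W$ be an abelian extension of $K$ which is unramified over $K_W$ and in which the primes of $K_W$ above $N$ split completely.
Then the closure of the image of $P_v$ in $\Gal(M/K)$ injects into $\Gamma_W$, so
\begin{equation}\label{eq:genus}
\Hom(\Gal(M/K),\Q_p)\subset W^\sharp.
\end{equation}

To treat the conjecture and its weak form together, we write $\mm_W$ for the maximal ideal of $\Lambda_W$ and $\au_W$ for the augmentation ideal.
The letter $\pe$ stands for either $\mm$ or $\au$.

\begin{defn}
We call $W$ \emph{$\pe$-null} if $\Supp Y_W$ contains no prime $\qu\subset\pe_W$ of height at most one.
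\end{defn}

Thus $W$ is $\mm$-null if and only if $Y_W$ is pseudo-null.
A line $W$ is $\au$-null if and only if $(Y_W)_{\Gamma_W}$ is finite.
By \eqref{eq:genus}, this is the case when $W^\sharp=W$.

\begin{lem}\label{lem:XY}
If $V$ is $\mm$-null, then GGC holds for $(K,p)$.
\end{lem}

\begin{proof}
The kernel of $X(\Kt)\to Y_V$ is generated by the procyclic decomposition groups above $N$, so it is a quotient of $\bigoplus_{u\in N}Z_u(V)$.
For $0\neq a\in V_u$, the components $c_u$ and $a_u$ are nonzero and have opposite signs under $\iota$.
Hence $r_V(u)\geq2$, and the kernel is pseudo-null.
\end{proof}

\section{Ascent of pseudo-nullity}\label{sec:ascent}

By a \emph{step} we mean a pair $0\neq W\subset W'$ with $\dim W'=\dim W+1$.
We put $H=\Gal(K_{W'}/K_W)\simeq\Z_p$, and we call $v\in S$ \emph{changed} if $W'_v\neq W_v$.

\subsection{Control of one step}

The arguments of this subsection go back to Minardi \cite{Min86}; compare \cite[Section 2]{NQD25}.

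\begin{lem}\label{lem:control}
There is a $\Lambda_W$-module $\GG$ with exact sequences
\[
0\to (Y_{W'})_H\to\GG\to H\to0,
\qquad
\bigoplus_{v\text{ changed}}Z_v(W)\to\GG\to Y_W\to0.
\]
\end{lem}

\begin{proof}
Let $M/K_{W'}$ be the extension with group $(Y_{W'})_H$.
Since $H$ is procyclic, $\GG=\Gal(M/K_W)$ is abelian.
This gives the first sequence.

For a prime of $K_W$ above $v\in S$, let $I\subset\GG$ be its decomposition group if $v\in N$, and its inertia group otherwise.
Then $Y_W$ is the quotient of $\GG$ by the closed subgroup generated by all these $I$.
Each $I$ injects into $H$.
So $I$ is procyclic and $\Gamma_{W,v}$ acts trivially on it, and the submodule generated by $I$ is a quotient of $Z_v(W)$.

The image of $I$ in $H$ is the intersection of $H$ with the closure of the image of $P_v$ in $\Gamma_{W'}$.
It is torsion-free of rank $\dim W'_v-\dim W_v$.
Hence $I$ is trivial unless $v$ is changed.
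\end{proof}

Suppose that $r_W(v)\geq1$ for all changed $v$.
We call a height one prime $\qu\subset\pe_W$ \emph{exceptional} if it lies in $\Supp Z_v(W)$ for some changed $v$.
There are finitely many exceptional primes, and they arise only from $v$ with $r_W(v)=1$.

\begin{prop}\label{prop:step}
Suppose that $W$ is $\pe$-null and that $r_W(v)\geq1$ for all changed $v$.
If no exceptional prime lies in $\Supp(Y_{W'})_H$, then $W'$ is $\pe$-null.
\end{prop}

\begin{proof}
By Lemma \ref{lem:control}, the support of $(Y_{W'})_H$ contains no prime $\qu\subset\pe_W$ of height at most one.
Suppose that $\Supp Y_{W'}$ contains a prime $\qu'\subset\pe_{W'}$ of height at most one.
Then $\qu'$ is principal, so its image in $\Lambda_W$ lies in a prime $\qu\subset\pe_W$ of height at most one.
The inverse image of $\qu$ contains $\qu'$, so it belongs to $\Supp Y_{W'}$.
Hence $\qu\in\Supp(Y_{W'})_H$, a contradiction.
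\end{proof}

Repeated application gives the following.

\begin{cor}\label{cor:free}
Let $W\subset W''$ with $W$ $\pe$-null.
If $r_W(v)\geq2$ whenever $W''_v\neq W_v$, then $W''$ is $\pe$-null.
\end{cor}

\begin{lem}\label{lem:triv}
Let $W$ be a $\pe$-null line, and suppose that $r_W(v)=1$ for all changed $v$.
If only one prime is changed, or if $(W')^\sharp=W'$, then $\au_W\notin\Supp(Y_{W'})_H$.
\end{lem}

\begin{proof}
Localize Lemma \ref{lem:control} at $\au=\au_W$.
Then $Y_W$ becomes zero, while $H$ and each $Z_v(W)$ become $\Q_p$ with trivial action.
So $\GG_{\au}=\GG_{\Gamma_W}\otimes\Q_p$, and it is enough to show that this space has dimension at most one.
This is clear if only one prime is changed.

In general $\GG_{\Gamma_W}=\Gal(M_0/K_W)$, where $M_0$ is the maximal abelian extension of $K$ in the field $M$ above.
By \eqref{eq:genus}, its rank is at most $\dim(W')^\sharp-1$.
This settles the second case.
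\end{proof}

\subsection{Characters of finite order}

Let $\chi\colon\Gamma_W\to\Qb^\times$ be a character of finite order.
We write $\chi\in\Supp Y_W$ if the kernel of $\chi\colon\Lambda_W\to\Qpb$ is in the support.
If $\chi(\qu)=0$ and $\chi\notin\Supp Y_{W'}$, then $\qu\notin\Supp(Y_{W'})_H$.
So one character is enough to deal with an exceptional prime.

\begin{lem}\label{lem:choose}
Let $W$ be $\pe$-null and $r_W(v)=1$, and let $\langle\gamma\rangle$ be the direct summand of $\Gamma_W$ of rank one which contains $\Gamma_{W,v}$.
Let $\qu\subset\pe_W$ be a height one prime in $\Supp Z_v(W)$, and let $\gamma_1,\dots,\gamma_k\in\Gamma_W\setminus\langle\gamma\rangle$.
Then there is a character $\chi$ of finite order, trivial on $\Gamma_{W,v}$, such that
\[
\chi(\qu)=0,\qquad \chi\notin\Supp Y_W,\qquad \chi(\gamma_i)\neq1\quad(1\leq i\leq k).
\]
\end{lem}

\begin{proof}
The prime $\qu$ is generated by a cyclotomic polynomial in $\gamma$.
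Writing $\Gamma_W=\langle\gamma\rangle\times\Gamma'$, we have $\Lambda_W/\qu\simeq\Z_p[\zeta][[\Gamma']]$ for a root of unity $\zeta$.
Choose $f\notin\qu$ which annihilates $Y_W$.
Then $f\prod_i(\gamma_i-1)$ is nonzero in $\Lambda_W/\qu$, so it is nonzero at some character of $\Gamma'$ of finite order.
The resulting character of $\Gamma_W$ is trivial on $\Gamma_{W,v}$, because $\qu$ contains the annihilator of $Z_v(W)$.
\end{proof}

In particular, $\chi$ can be chosen nontrivial on $\Gamma_{W,v'}$ for all $v'$ with $r_W(v')\geq2$.

Now let $\chi\neq1$, let $K_\chi$ be the field that it cuts out, and let $T(\chi)$ be the set of $v\in S$ which split completely in $K_\chi$.
Let $E(\chi)$ be the $\chi$-eigenspace of
\[
\{\text{$(T(\chi)\cap N)$-units of }K_\chi\}\otimes_{\Z}\Qb.
\]
By Dirichlet's unit theorem,
\begin{equation}\label{eq:dim}
\dim E(\chi)=d+\#(T(\chi)\cap N).
\end{equation}
For each $v\in T(\chi)$, fix a $K$-embedding $K_\chi\to K_v$.
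Every element of $\Hom(P_v,\Q_p)\otimes\Qpb$ then defines a $\Qb$-linear map $E(\chi)\to\Qpb$.
When we call such elements \emph{independent on $E(\chi)$}, we mean that these maps are linearly independent over $\Qpb$.
The embedding also extends each $\sigma\in\Omega_v$ to an embedding $\widetilde{\sigma}\colon K_\chi\to\Qb$.

\begin{prop}\label{prop:fibre}
Let $\chi\neq1$.
Then $\chi\notin\Supp Y_W$ if and only if the map
\[
\bigoplus_{v\in T(\chi)}W_v\otimes\Qpb\to\Hom_{\Qb}(E(\chi),\Qpb)
\]
is injective.
\end{prop}

\begin{proof}
We show that the kernel is isomorphic to $\Hom_{\Gamma_W}(Y_W,\Qpb(\chi))$.
An abelian group has no cohomology with coefficients in a nontrivial character over $\Qpb$.
Hence restriction identifies $H^1(K,\Qpb(\chi))$ with the space of $\chi$-equivariant homomorphisms on $G_{K_\chi}$, and also with the corresponding space for $G_{K_W}$.

Let $b$ be such a homomorphism on $G_{K_\chi}$.
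It is unramified outside $p$.
For $v\in S$, let $G_v\subset G_K$ be a decomposition group.
Let $I_v$ be $G_v$ if $v\in N$, and the inertia subgroup otherwise.
Then $b|_{G_{K_W}}$ factors through $Y_W$ if and only if $b$ vanishes on $I_v\cap G_{K_W}$ for all $v\in S$.

For $v\notin T(\chi)$, this condition is equivalent to $b$ being unramified above $v$.
Indeed, either condition makes the local class inflated from an abelian quotient of $G_v$ on which $\chi$ is nontrivial, so either is equivalent to the vanishing of the local class.
For $v\in T(\chi)$, the condition says that the component $\beta_v$ of $b$ on $P_v$ belongs to $W_v\otimes\Qpb$.

By equivariance, the $\beta_v$ determine the components of $b$ at all primes above $T(\chi)$.
By \eqref{eq:cft} for $K_\chi$, a family $(\beta_v)_{v \in T(\chi)}$ comes from some $b$, necessarily unique, if and only if
\[
\sum_{v\in T(\chi)}\ \sum_{g\in\Gal(K_\chi/K)}\chi(g)\,\beta_v(g^{-1}x)=0
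\]
for all $(T(\chi)\cap N)$-units $x$.
This says that $\sum_v\beta_v$ vanishes on $E(\chi)$.
\end{proof}

\section{Matrices of $p$-adic logarithms}\label{sec:log}

\subsection{Results from transcendence theory}

We need two theorems, both of which are reviewed in \cite[Section 2]{Mak22}.

\begin{thm}[Baker--Brumer \cite{Bru67}]\label{thm:BB}
The kernel of the $\Qb$-linear map $\log\colon\Qb^\times\otimes_{\Z}\Qb\to\Qpb$ is spanned by $p\otimes1$.
\end{thm}

\begin{thm}[{Waldschmidt--Roy \cite{Wal81}, \cite[Corollaries 1 and 2]{Roy92}}]\label{thm:WR}
Let $A$ be an $m\times n$ matrix whose entries lie in the image of the map in Theorem \ref{thm:BB}.

(1) If ${}^txAy\neq0$ for all nonzero $x\in\Qb^m$ and $y\in\Qb^n$, then $\rank A\geq mn/(m+n)$.

(2) Let $m\geq3$ and $n=2$.
If the rows of $A$ are linearly independent over $\Qb$, and so are the columns, then $\rank A=2$.
\end{thm}

Part (1) is the case $\theta=n/m$ of Roy's inequality $\rank A\geq m\theta/(1+\theta)$.
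Part (2) is the strong six exponentials theorem; the case $m>3$ follows from the case $m=3$ by deleting suitable rows.
The use of these theorems on isotypic components of units follows Laurent \cite{Lau89} and Maksoud \cite{Mak22}.

We also record a well-known consequence of Theorem \ref{thm:BB}.

\begin{lem}\label{lem:weight}
Let $F$ be a totally imaginary number field and $m\colon\Hom(F,\Qb)\to\Qb$ a function.
If $\sum_\rho m(\rho)\log\rho(\varepsilon)=0$ for all $\varepsilon\in\OO_F^\times$, then $m(\rho)+m(\ol{\rho})$ does not depend on $\rho$.
\end{lem}

\begin{proof}
Theorem \ref{thm:BB} gives $\sum_\rho\rho(\varepsilon)\otimes m(\rho)=0$.
So the same relation holds among the real logarithms of the absolute values $|\rho(\varepsilon)|$, and Dirichlet's unit theorem gives the claim.
\end{proof}

\subsection{Split primes}

\begin{lem}\label{lem:one}
Let $\chi\neq1$ and $v\in T(\chi)\setminus N$.
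Then $c_v$ is nonzero on $E(\chi)$.
\end{lem}

\begin{proof}
Otherwise $c_v$ kills $\sum_g g\varepsilon\otimes\chi(g)^{-1}$ for every unit $\varepsilon$ of $K_\chi$.
Lemma \ref{lem:weight} then applies to the function with $m(\widetilde{\sigma}g)=\chi(g)^{-1}$ for $\sigma\in\Omega_v$ and $g\in\Gal(K_\chi/K)$, and with $m=0$ elsewhere.
The complex conjugate of $\widetilde{\sigma}g$ induces $\ol{v}\neq v$ on $K$, so $m$ vanishes there.
Hence $\chi$ is constant, a contradiction.
\end{proof}

\begin{lem}\label{lem:two}
Suppose that $d\geq3$ and $N=\emptyset$.
Let $\chi\neq1$ be a character of $\Gamma_{V_{S^+}}$ of finite order, and let $v\in T(\chi)$ lie above $w\in S^+$.
Then $\ol{v}\in T(\chi)$, and $a_v$ and $a_{\ol{v}}$ are independent on $E(\chi)$ for all $a$ in a nonempty Zariski open subset of $V_w$.
\end{lem}

\begin{proof}
The extension $K_\chi/K^+$ is Galois, and a lift $\widetilde{\iota}$ of $\iota$ conjugates $\chi$ to $\chi^{-1}$.
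Hence $\ol{v}\in T(\chi)$.
Independence is a Zariski open condition, so it is enough to verify it for $a=a_\sigma$ with $\sigma\in\Omega_v$.
Up to nonzero scalars, the two maps are $x\mapsto\log\widetilde{\sigma}x$ and $x\mapsto\log\widetilde{\sigma}\widetilde{\iota}x$.

Evaluate them on a basis of $E(\chi)$ to get a $d\times2$ matrix.
Its rows are linearly independent over $\Qb$ by Theorem \ref{thm:BB}.
For $x\neq0$, the elements $x$ and $\widetilde{\iota}x$ lie in the eigenspaces of $\chi$ and $\chi^{-1}$, which are distinct since $p$ is odd.
So the columns are also linearly independent over $\Qb$, and Theorem \ref{thm:WR}(2) applies.
\end{proof}

\subsection{Non-split primes}

\begin{lem}\label{lem:irr}
Let $w\in S^+$.
There are finitely many $g_i\in G_K$, none of them in the common kernel of $V_w$, with the following property.
If $\chi$ has finite order and $\chi(g_i)\neq1$ for all $i$, then $\Ind_{G_K}^{G_\Q}\chi$ is irreducible.
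\end{lem}

\begin{proof}
Let $K'$ be the Galois closure of $K$, and take $\sigma$ above $w$.
On the $p$-adic local units of $K'$, the restriction of $a_\sigma$ to $G_{K'}$ is
\[
\sum_{\sigma'|_K=\sigma}\log\circ\,\sigma'-\sum_{\sigma'|_K=\ol{\sigma}}\log\circ\,\sigma'.
\]
The functions $\log\circ\,\sigma'$ are linearly independent.
If this restriction is fixed by $\tau\in G_\Q$, it follows that $\sigma'\tau|_K=\sigma'|_K$ for $\sigma'$ extending $\sigma$, and so $\tau\in G_K$.

Let $\tau$ run over representatives of $(G_\Q\setminus G_K)/G_{K'}$.
For each $\tau$ we can thus find $g\in G_{K'}$ such that $a_\sigma$ is nonzero on $g_\tau=\tau g\tau^{-1}g^{-1}$.
If $\chi(g_\tau)\neq1$ for all $\tau$, then $\chi|_{G_{K'}}$ differs from its conjugates by all these $\tau$, and Mackey's criterion applies.
\end{proof}

The next proposition is the key to Theorems \ref{thm:A} and \ref{thm:B}.

\begin{prop}\label{prop:key}
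Suppose that $\Ind_{G_K}^{G_\Q}\chi$ is irreducible, that $T(\chi)\subset N$, and that $t=\#T(\chi)$ satisfies $1\leq t<d$.
Then there are $u\in T(\chi)$ and $a\in V_u$ such that, on $E(\chi)$, the map $a_u$ is not a $\Qpb$-linear combination of the $c_{u'}$ with $u'\in T(\chi)$.
\end{prop}

\begin{proof}
Choose $\sigma_u\in\Omega_u$ for each $u\in T(\chi)$.
Evaluate the $2t$ maps $c_u$ and $(a_{\sigma_u})_u$ on a basis of $E(\chi)$.
By \eqref{eq:dim}, this gives a $(d+t)\times2t$ matrix $A$.
By Lemma \ref{lem:local}(3), a nontrivial $\Qb$-linear combination of the $2t$ maps has the form $x\mapsto\sum_\sigma\alpha_\sigma\log\widetilde{\sigma}x$, with $\alpha_\sigma\in\Qb$ not all zero.

Let $0\neq x\in E(\chi)$.
The elements $\widetilde{\sigma}x$ are the images of linearly independent vectors under the $G_\Q$-map
\[
\Ind_{G_K}^{G_\Q}\chi\to\Qb^\times\otimes_{\Z}\Qb,\qquad\tau\otimes1\mapsto\tau x,
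\]
where $G_\Q$ acts on the first factor of the target.
The source is irreducible of dimension $2d>1$.
So the map is injective, and its image does not contain the invariant vector $p\otimes1$.
Theorem \ref{thm:BB} now shows that $\sum_\sigma\alpha_\sigma\log\widetilde{\sigma}x\neq0$.

Thus Theorem \ref{thm:WR}(1) applies.
Since $d>t$, we obtain
\[
\rank A\geq\frac{2t(d+t)}{d+3t}>t.
\]
Hence some $(a_{\sigma_u})_u$ is outside the span of the $t$ maps $c_{u'}$.
As $a_{\sigma_u}\in V_u\otimes\Qpb$, the same holds for some $a\in V_u$.
\end{proof}

\section{Pseudo-nullity for arbitrary splitting}\label{sec:any}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}.
We take $\pe=\mm$ throughout.

\subsection{The initial line}

Choose $\Sigma\subset S$ such that $S$ is the disjoint union of $\Sigma$, $\ol{\Sigma}$ and $N$.
For $v\in\Sigma$ above $w \in S^+$, put $e_w=\sum_{\sigma\in\Omega_v}a_\sigma\in V_w$.
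Define
\[
\ell=c+\sum_{w\text{ split in }K}e_w.
\]
Its restriction to $P_v$ is $2c_v$ for $v\in\Sigma$, zero for $v\in\ol{\Sigma}$, and $c_v$ for $v\in N$.
We write $K_\ell$ for the $\Z_p$-extension that it cuts out.

\begin{lem}\label{lem:ell}
We have $\ell_v\neq0$ for every $v\in S$.
If $w \in S^+$ splits in $K$, then $r_W(v)=2$ for $W=\Q_p\ell+\Q_pe_w$ and both primes $v\mid w$.
\end{lem}

\begin{proof}
For the first assertion we may assume $v\in\ol{\Sigma}$.
Put $m_\sigma=2,0,1$ according as $\sigma$ lies above $\Sigma$, $\ol{\Sigma}$, $N$.
Let $x$ generate a positive power of $v$.
The product formula gives $\ell_v(x)=-\log y$, where $y=\prod_\sigma\sigma(x)^{m_\sigma}$ is a $p$-adic unit.
Since $m_\sigma+m_{\ol{\sigma}}=2$, the complex absolute value of $y$ is $\Nm_{K/\Q}(x)>1$.
So $y$ is not a root of unity, and $\ell_v(x)\neq0$.

The element $\ell-2e_w$ is the analogue of $\ell$ in which the two primes above $w$ are interchanged.
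At each of these primes, one of $\ell$ and $\ell-2e_w$ is therefore ramified, and the other is unramified and nonzero.
This proves the second assertion.
\end{proof}

\subsection{Ascent from the initial line}

\begin{thm}\label{thm:ascent}
Suppose that every prime in $\Sigma\cup N$ is totally ramified in $K_\ell/K$ and that $X(K_\ell)$ is finite.
Then GGC holds for $(K,p)$.
\end{thm}

\begin{proof}
For $J\subset S^+$, put $W(J)=\Q_p\ell+V_J$.
By Lemma \ref{lem:ell} and the proof of Lemma \ref{lem:XY}, we have $r_{W(J)}(v)\geq1$ for all $v\in S$, and $r_{W(J)}(v)\geq2$ for $v$ above $J$.
By Corollary \ref{cor:free} and Lemma \ref{lem:XY}, it is enough to show that $W(S^+)$ is $\mm$-null.

The line $W(\emptyset)$ is $\mm$-null by assumption.
We enlarge $J$ by one prime at a time, taking the split primes first.
Suppose that $W=W(J)$ is $\mm$-null and $J\neq S^+$.
We shall find $w\notin J$ and $0\neq a\in V_w$, with $a=e_w$ if $w$ splits, such that $W'=W+\Q_pa$ is $\mm$-null.
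Then $r_{W'}(v)\geq2$ for $v\mid w$.
By Lemma \ref{lem:local}(1), adding the rest of $V_w$ changes no other prime, so $W(J\cup\{w\})$ is $\mm$-null by Corollary \ref{cor:free}.

\medskip
\emph{Case 1: some $w\notin J$ splits in $K$.}
Take $a=e_w$.
The only changed prime is the prime $v\in\ol{\Sigma}$ above $w$, and $W'_v=\Q_pc_v$.
Let $\qu$ be exceptional.
If $J=\emptyset$ and $\qu=\au_W$, then $\qu\notin\Supp(Y_{W'})_H$ by Lemma \ref{lem:triv}.
In all other cases, we claim that Lemma \ref{lem:choose} provides $\chi\neq1$ with $\chi(\qu)=0$ such that $T(\chi)$ consists of primes of $\ol{\Sigma}$ not above $J$.

If $J=\emptyset$, this follows from the total ramification of $\Sigma\cup N$.
Let $J\neq\emptyset$.
The primes above $J$ can be avoided, since their decomposition groups have rank at least $2$.
By Lemma \ref{lem:local}(2), there is $b\in V_J$ with $(\ell-b)_v=0$.
The element $\ell-b$ is ramified at every $v'\in\Sigma\cup N$ not above $J$.
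So $\Gamma_{W,v'}\not\subset\langle\gamma\rangle$, and these primes can be avoided too.
This proves the claim.

For this $\chi$, we have $W'_{v'}=0$ for all $v'\in T(\chi)$ other than $v$.
Lemma \ref{lem:one} and Proposition \ref{prop:fibre} give $\chi\notin\Supp Y_{W'}$.
Hence $W'$ is $\mm$-null by Proposition \ref{prop:step}.

\medskip
\emph{Case 2: $T=S^+\setminus J$ is contained in $N$.}
For $u\in T$ and $0\neq a\in V_u$, the only changed prime is $u$.
If $J=\emptyset$, take any such $u$ and $a$.
Since $u$ is totally ramified in $K_\ell$, the only exceptional prime is $\au_W$.
Lemma \ref{lem:triv} and Proposition \ref{prop:step} show that $W'$ is $\mm$-null.

Let $J\neq\emptyset$, so that $1\leq\#T<d$.
Let $\langle\gamma\rangle\subset\Gamma_W$ be the common kernel of $V_J$.
It is a direct summand of rank one, on which $\ell$ is injective.
For $u\in T$, Lemma \ref{lem:local}(1) gives $\Gamma_{W,u}\subset\langle\gamma\rangle$, and total ramification in $K_\ell$ forces equality.
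So $(\gamma-1)$ is the only exceptional prime, whichever $u$ and $a$ we take.

We choose the character before choosing the step.
By Lemma \ref{lem:choose}, and Lemma \ref{lem:irr} for some $w\in J$, there is $\chi$ such that
\[
\chi(\gamma)=1,\qquad\chi\notin\Supp Y_W,\qquad T(\chi)=T,\qquad\Ind_{G_K}^{G_\Q}\chi\text{ is irreducible}.
\]
We have $W_{u'}=\Q_pc_{u'}$ for $u'\in T$.
By Proposition \ref{prop:fibre} for $W$, these $c_{u'}$ are independent on $E(\chi)$.
Now take $u$ and $a$ from Proposition \ref{prop:key}.
Then $a_u$ and the $c_{u'}$ are together independent on $E(\chi)$.
Proposition \ref{prop:fibre} for $W'$ gives $\chi\notin\Supp Y_{W'}$, and $W'$ is $\mm$-null by Proposition \ref{prop:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

For $w\in S^+$, put $c_w^+=\log\circ\Nm_{K_w^+/\Q_p}$, and let $C_w$ be the image of the local units under $c_w^+$.
Since $h_{K^+}$ divides $h_K$ and $X(K^+_{\cyc})=0$, Lemma \ref{lem:line} shows that the quotient of $\prod_wC_w$ by the closure of the image of $\OO_{K^+}^\times$ is procyclic.

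Each $w$ lies below exactly one $v\in\Sigma\cup N$.
Since $p$ is odd, we have $\ell_v(U_v)=C_w$.
Moreover $\ell_v(\varepsilon)=2c_w^+(\varepsilon)$ for $\varepsilon\in\OO_{K^+}^\times$.
So the group attached to $\ell$ in Lemma \ref{lem:line} is a quotient of the procyclic group above, and $X(K_\ell)=0$.

By (R), all the $C_w$ are equal.
Hence the primes in $\Sigma\cup N$ have the same inertia group in $\Gal(K_\ell/K)$.
The other primes are unramified and $p\nmid h_K$, so this is the whole group.
Theorem \ref{thm:ascent} now applies. \qed

\begin{eg}
Let $K=\Q(\mu_7)$ and $p=13$.
Then $h_K=1$, and $K^+$ has three primes above $13$, all inert in $K$.
The roots $\theta$ of $x^3+x^2-2x-1$ are units of $K^+$, and in $\Z_{13}$ they are congruent to $-6$, $34$, $-29$ modulo $13^2$.
The Fermat quotients $(\theta^{12}-1)/13$ are $11$, $12$, $3$ modulo $13$.
The cyclic shifts of this vector span a plane in $\mathbb{F}_{13}^3$.
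Hence $X(K^+_{\cyc})=0$ by Lemma \ref{lem:line}, and GGC holds for $(K,13)$.
\end{eg}

\subsection{Proof of Theorem \ref{thm:B}}

Here $S=N$ and $\ell=c$.
Since $p$ is odd, (R) implies that all primes in $S$ are totally ramified in $K_{\cyc}/K$.

Let $M$ be the maximal abelian pro-$p$ extension of $K$ which is unramified over $K_{\cyc}$.
Each inertia group in $\Gal(M/K)$ is stable under $\iota$ and injects into $\Gal(K_{\cyc}/K)$, so $\iota$ acts trivially on it.
The quotient by the inertia groups is the $p$-class group of $K$, whose minus part is trivial.
Hence $\Gal(M/K)^-=0$, and $X(K_{\cyc})^-=0$ by Nakayama's lemma.
Therefore $X(K_{\cyc})\simeq X(K^+_{\cyc})$ is finite, and Theorem \ref{thm:ascent} applies. \qed

\section{Pseudo-nullity for ordinary primes}\label{sec:ord}

In this section we assume $N=\emptyset$ and $d\geq4$.
Then $Y_W=X(K_W)$ for every $W$.
For $a\in V_w$ and $v\mid w$, the product formula gives
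\begin{equation}\label{eq:sign}
a_{\ol{v}}(\varepsilon)=-a_v(\varepsilon)\qquad(\varepsilon\in\OO_K^\times).
\end{equation}

\subsection{Ascent from an anticyclotomic line}

\begin{thm}\label{thm:anti}
Suppose $\#S^+\geq2$, and let $w_0\in S^+$.
Let $\UU\subset V_{w_0}\setminus\{0\}$ be a nonempty $p$-adically open set such that $\Q_pa$ is $\pe$-null for all $a\in\UU$.
If $\pe=\mm$, assume $p\nmid h_K$.
Then $V$ is $\pe$-null.
\end{thm}

\begin{proof}
\emph{The first step.}
Each function $\log\circ\,\sigma$ is nonzero on $\OO_K^\times$.
If $\sigma'\neq\sigma,\ol{\sigma}$, then $\log\circ\,\sigma$ and $\log\circ\,\sigma'$ are linearly independent over $\Qb$ as functions on $\OO_K^\times$, by Lemma \ref{lem:weight}.
As $\OO_K^\times$ has rank at least $3$, Theorems \ref{thm:BB} and \ref{thm:WR}(2) show that they are independent over $\Qpb$.

Take $w_1\neq w_0$ and primes $v_i\mid w_i$.
Consider the following conditions on $(a_0,a_1)\in V_{w_0}\times V_{w_1}$:
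\begin{itemize}
\item[(i)] $(a_0)_{v_0}$ and $(a_1)_{v_1}$ are linearly independent on $\OO_K^\times$;
\item[(ii)] $(a_0)_{v_1}\neq0$ and $(a_1)_{v_0}\neq0$.
\end{itemize}
By the preceding paragraph and Lemma \ref{lem:local}(2), they define a nonempty Zariski open set.
So we can fix $a_0\in\UU$ such that they hold for all $a_1$ in a nonempty Zariski open subset of $V_{w_1}$.

Put $W=\Q_pa_0$ and $W'=W+\Q_pa_1$.
The changed primes are $v_1$ and $\ol{v}_1$.
They have the same decomposition group in $\Gamma_W$, of rank one by (ii).
In particular the exceptional primes do not depend on $a_1$.

An element of $(W')^\sharp$ is unramified outside $w_0$ and $w_1$, and equals $\lambda_ia_i$ on $U_{v_i}$ and $\lambda_i'a_i$ on $U_{\ol{v}_i}$ for some scalars $\lambda_i,\lambda_i'$.
It kills the global units, so \eqref{eq:sign} and (i) give $\lambda_i=\lambda_i'$.
Thus $(W')^\sharp=W'$, and $\au_W\notin\Supp(Y_{W'})_H$ by Lemma \ref{lem:triv}.

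Other exceptional primes occur only if $\pe=\mm$.
In that case $v_0$ and $\ol{v}_0$ are totally ramified in $K_W$, because they have the same inertia group and $p\nmid h_K$.
Each remaining exceptional prime is thus the kernel of a character $\chi\neq1$ with $v_0,\ol{v}_0\notin T(\chi)$.
By Lemma \ref{lem:two}, we may choose $a_1$ so that, in addition, its components at $v_1$ and $\ol{v}_1$ are independent on each of these finitely many $E(\chi)$.
Propositions \ref{prop:fibre} and \ref{prop:step} show that $W'$ is $\pe$-null.

By (ii), we have $r_{W'}(v)=2$ for $v$ above $w_0$ and $w_1$.
So $V_{\{w_0,w_1\}}$ is $\pe$-null by Corollary \ref{cor:free}.

\medskip
\emph{The later steps.}
Let $W=V_J$ be $\pe$-null with $\#J\geq2$.
By Lemma \ref{lem:local}(2), we have $r_W(v)\geq2$ for $v$ above $J$, and $r_W(v)=1$ for the other $v\in S$.
Take $w\notin J$.
A step $W'=W+\Q_pa$ with $0\neq a\in V_w$ changes exactly the two primes above $w$.

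For each exceptional prime $\qu$, Lemma \ref{lem:choose} gives $\chi \neq 1$ with $\chi(\qu)=0$ such that $T(\chi)$ contains no prime above $J$.
By Lemma \ref{lem:two}, we can choose $a$ whose two components above $w$ are independent on all these $E(\chi)$.
Then $W'$ is $\pe$-null by Propositions \ref{prop:fibre} and \ref{prop:step}.
Since $r_{W'}(v)=2$ for $v\mid w$, Corollary \ref{cor:free} shows that $V_{J\cup\{w\}}$ is $\pe$-null.

By induction $V_{S^+}$ is $\pe$-null, and so is $V$ by Corollary \ref{cor:free}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

If $\#S^+=1$, then $p\nmid h_{K^+}$ implies (R), and Lemma \ref{lem:line} gives $X(K^+_{\cyc})=0$.
So Theorem \ref{thm:A} applies.

Suppose $\#S^+\geq2$.
Let $\varepsilon$ and $v$ be as in the statement, and let $w_0$ lie below $v$.
Let $\UU$ be the set of nonzero $a\in V_{w_0}$ such that $a_v(\varepsilon)$ generates the $\Z_p$-module $C=a_v(U_v)$.
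This set is open.
It is nonempty, because $V_{w_0}\simeq\Hom(U_v,\Q_p)$ and $\varepsilon$ is part of a $\Z_p$-basis of $U_v$ modulo torsion.

For $a\in\UU$, the group in Lemma \ref{lem:line} is a quotient of
\[
(C\times C)/\Z_p\cdot(a_v(\varepsilon),-a_v(\varepsilon))\simeq\Z_p,
\]
by \eqref{eq:sign}.
Hence $\Q_pa$ is $\mm$-null.
Theorem \ref{thm:anti} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:cyc}}

Complex conjugation fixes no prime of $\Q(\mu_m)$ above $p$, so $p$ is ordinary for $K$.
Let $\zeta\in K$ be a root of unity of order $m'=\mathrm{lcm}(2,m)$.
Since $m'$ is not a prime power, $1-\zeta$ is a unit.

Suppose that the hypothesis of Theorem \ref{thm:C} fails.
As $K_v/\Q_p$ is unramified, $1-\zeta$ is then a $p$-th power in $K_v$ for every $v\in S$.
The Frobenius automorphism sends a $p$-th power $z \in U_v$ to $z^p$ modulo $p^2$.
Hence $(1-\zeta)^p\equiv1-\zeta^p\pmod{p^2}$.
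So the $m'$-th cyclotomic polynomial divides
\[
\frac{(1-x)^p-1+x^p}{p}
\]
in $\mathbb{F}_p[x]$.
This polynomial is monic of degree $p-1$ and vanishes at $0$ and $1$, whereas the cyclotomic polynomial does not vanish there.
It follows that $\varphi(m)=\varphi(m')\leq p-3$, a contradiction. \qed

\section{Application to the weak conjecture}\label{sec:weak}

We keep the hypotheses of Theorem \ref{thm:D} and put $\Gamma=\Gal(\Kt/K)$.
We shall see that the support of $X(\Kt)$ contains the augmentation ideal, but no prime of height at most one inside it.

\subsection{Non-vanishing at the trivial character}

For totally split $p$, the non-vanishing of $X(\Kt)$ is known by a similar count; see \cite[Lemma 3.9]{Fuj22} and \cite{Yan26}.

\begin{prop}\label{prop:nonzero}
The module $X(\Kt)_\Gamma$ is infinite.
\end{prop}

\begin{proof}
Let $G$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$, and let $\mathfrak{X}$ be the abelianization of the kernel of $G\to\Gamma$.
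The minus part of $\Gamma$ has rank $d$; write $1+\delta$ for the rank of the plus part.
The group $G$ has cohomological dimension at most $2$ and Euler characteristic $-d$ (see \cite[Chapters VIII and X]{NSW}).
So $H_2(G,\Z_p)$ has rank $\delta$.
The $\iota$-equivariant exact sequence
\[
H_2(G,\Z_p)\to{\textstyle\bigwedge^2}\Gamma\to\mathfrak{X}_\Gamma
\]
shows that the plus part of $\mathfrak{X}_\Gamma$ has rank at least $\binom{d}{2}+\binom{1+\delta}{2}-\delta\geq\binom{d}{2}$.

Let $v\in S$ lie above $w$, and put $n_w=[K_v:\Q_p]$.
Let $D\subset G$ be a decomposition group at $v$, let $B$ be the kernel of $D\to\Gamma$, and put $k=r_V(v)$.
The abelianization of $D$ has rank at most $n_w+1$, and $1\leq k\leq n_w+1$.
The five-term exact sequence for $B\subset D$ gives
\[
\rank B/[B,D]\leq\binom{k}{2}+n_w+1-k\leq\binom{n_w+1}{2}.
\]
The inertia groups above $v$ map into the image of $B/[B,D]$ in $\mathfrak{X}_\Gamma$.
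The images for $v$ and $\ol{v}$ are interchanged by $\iota$, so together they contribute rank at most $\binom{n_w+1}{2}$ to the plus part.
Using $\sum_wn_w=d$, we obtain
\[
\rank X(\Kt)_\Gamma\geq\binom{d}{2}-\sum_{w\in S^+}\binom{n_w+1}{2}
=\frac12\sum_{w\in S^+}n_w(d-n_w-2).
\]
Since $\#S^+\geq3$, every term is non-negative.
They all vanish only if $\#S^+=3$ and all $n_w=1$, which is excluded by $d\geq4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

Take any $w_0\in S^+$ and $v\mid w_0$.
Let $\UU$ be the set of $a\in V_{w_0}$ such that $a_v$ is nonzero on $\OO_K^\times$.
It is open and nonempty.
For $a\in\UU$, formula \eqref{eq:sign} shows that $(\Q_pa)^\sharp=\Q_pa$, so this line is $\au$-null.
By Theorem \ref{thm:anti}, $V$ is $\au$-null.

By Proposition \ref{prop:nonzero}, we have $\au_V\in\Supp X(\Kt)$.
Let $\qu\subset\au_V$ be a minimal prime of the support.
Then $\qu$ has height at least $2$, and it is an associated prime of $X(\Kt)$.
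Hence $X(\Kt)$ contains the nonzero pseudo-null module $\Lambda_V/\qu$. \qed

\end{document}
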